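\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dcl}{dcl}

\title{On the real closure of a model of Peano Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study real closed fields with an integer part satisfying Peano Arithmetic. We construct, in $ZFC$, models $M$ of any completion of $PA$ such that every uniformly continuous self-map of the unit interval in the completion of the real closure of $M$ is definable in $M$ on some interval. The real closure of such a model has no exponential, which settles a problem left by Carl, D'Aquino and Kuhlmann. Moreover, $M$ is the only integer part of this completion that satisfies $PA$. As an application, we find a model of real exponentiation which has an integer part satisfying $PA$, and a dense elementary submodel which has none. In the other direction, we prove that the real closure of every nonstandard model of countable cofinality has an exponential.
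\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper concerns two kinds of additional structure on a real closed field.

\begin{defini}
Let $K$ be an ordered field. An \emph{integer part} of $K$ is a subring with least positive element $1$ that meets every interval $(x-1,x]$ of $K$. An \emph{exponential} on $K$ is an isomorphism from $(K,+,<)$ onto $(K^{>0},\cdot,<)$.
\end{defini}

Every real closed field has an integer part \cite{MR}, and the rings arising in this way are the models of open induction \cite{Shep}. We consider two stronger theories: Peano Arithmetic ($PA$), and its fragment $I\Delta_0+EXP$, which consists of bounded induction and the totality of $2^x$. An ordered ring is said to satisfy such a theory if its non-negative part does. Following \cite{CDK}, a non-Archimedean real closed field is called \emph{$IPA$} if it has an integer part satisfying $PA$.

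For a model $M$ of either theory we write $Z(M)$ for the ring $M\cup -M$ and $Q(M)$ for its fraction field. The real closure of $Q(M)$ is $R(M)$, and its completion is $\Rh(M)$. The real closed fields with integer part $Z(M)$ are those lying between $R(M)$ and $\Rh(M)$.

\smallskip

The countable $IPA$ fields are the countable recursively saturated real closed fields \cite{DKS}, and these have a valuation theoretic description \cite{DKL}. In arbitrary cardinality, Carl, D'Aquino and Kuhlmann \cite{CDK} proved that an $IPA$ field is \emph{left exponential}: it carries the part of an exponential that concerns infinite elements. This restricts its value group severely. Two problems arise from this work.

The first is whether one gets a whole exponential. The authors of \cite{CDK} asked if each model $M$ of $PA$ is an integer part of a real closed exponential field. They proposed $R(M)$ as the candidate, and asked if left exponential fields are always exponential. Carl and Krapp \cite{CK} obtained an exponential on a larger field, and Je\v r\'abek \cite{Je} obtained one on $\Rh(M)$. The field $R(M)$ itself has an exponential when $M$ is countable and nonstandard, by resplendence. To our knowledge the general case has remained open.

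The second is to characterize the uncountable $IPA$ fields. This question was put by Marker, Schmerl and Steinhorn \cite{MSS}, who showed that neither saturation nor resplendence is the answer. Their saturated fields which are not $IPA$ are power series fields, and fail to be left exponential. So one could still hope for a criterion combining exponentiation, recursive saturation and valuation theoretic invariants.

Our main result bears on both problems. We write $\cont$ for $2^{\aleph_0}$; definability on an interval is made precise in Definition \ref{defint}.

\begin{thm}\label{main}
Every model of $PA$ of cardinality at most $\cont$ has an elementary end extension $M$, of cardinality at most $\cont$ and cofinality $\omega_1$, with the following properties.
\begin{enumerate}
\item Every uniformly continuous function from the unit interval of $\Rh(M)$ to itself is definable in $M$ on some interval.
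\item The real closure $R(M)$ has no exponential.
\item $Z(M)$ is the only integer part of $\Rh(M)$ that satisfies $I\Delta_0+EXP$.
\end{enumerate}
\end{thm}

By (2), the candidate proposed in \cite{CDK} fails for some model of each completion of $PA$. In particular, left exponential fields need not be exponential, even when they are $IPA$. From (3) we deduce the following.

\begin{corollary}\label{nochar}
There are models $K\prec L$ of the theory of $(\mathbb R,\exp)$ such that $K$ is dense in $L$, the field $L$ is $IPA$, and no integer part of $K$ satisfies $I\Delta_0+EXP$. Every $1$-type over a countable subset of $K$ which is realized in $L$ is realized in $K$.
\end{corollary}

Both fields are exponential and recursively saturated. They have the same completion, hence the same value group and the same residue field for every non-trivial convex valuation. No criterion in these terms can therefore characterize the $IPA$ fields.

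Our last theorem shows that uncountable cofinality is essential in Theorem \ref{main}(2). It extends the positive answer from countable models to models of any cardinality with countable cofinality.

\begin{thm}\label{ctble}
Let $M$ be a nonstandard model of $I\Delta_0+EXP$ of countable cofinality. Then $R(M)$ has an exponential which extends the function $2^x$ of $M$.
\end{thm}

The model in Theorem \ref{main} is the union of a chain of end extensions. Such chains are the usual source of models without undefinable classes \cite{KS}, and Schmerl \cite{Sc} used them to control completions. The closest precedents for (1) are Shelah's models with second order properties \cite{Sh} and the work of Mekler and Shelah \cite{MeS}, where isomorphisms between definable ordered structures are forced to be locally definable. We owe the idea of local definability to them. Their results do not apply directly here, since neither $R(M)$ nor $\Rh(M)$ is definable in $M$.

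Our main tool, developed in Section \ref{tree}, is an end extension that codes a prescribed subfamily of continuum many independent reals. The MacDowell--Specker theorem does not provide it, as that theorem fails for uncountable languages \cite{Mi}. We use the Halpern--L\"auchli theorem instead. In Section \ref{cont} the subfamily is selected by a diagonalization in the style of Sierpi\'nski, which gives (1). Section \ref{appl} derives (2), (3) and Corollary \ref{nochar}. Section \ref{pos} proves Theorem \ref{ctble}.

\smallskip

One question is left open: does $ZFC$ prove that some model of $PA$ of cardinality $\aleph_1$ has a real closure without an exponential? Theorem \ref{main} gives such a model under the continuum hypothesis.

\section{Preliminaries}\label{prelim}

We refer to \cite{KS} for models of $PA$. Definability always allows parameters. We identify an $M$-finite set or function with its code in $M$.

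The elements of $\Rh(M)$ are called the \emph{reals} of $M$. If $M\models I\Delta_0+EXP$, then $\Rh(M)$ is real closed, and the function $2^x$ of $M$ extends to an exponential on it \cite[Section 3]{Je}. If $H\prec M$ is cofinal in $M$, we identify $\Rh(H)$ with the closure of $Q(H)$ in $\Rh(M)$.

\begin{defini}\label{defint}
Let $M\models PA$. A real of $M$ is \emph{definable} if its cut in $Q(M)$ is. Let $F$ be a continuous function on the unit interval of $\Rh(M)$, and let $I$ be a non-degenerate subinterval with endpoints in $Q(M)$. We call $F$ \emph{definable on $I$} if there is a definable function $h$ with values in $Q(M)$ such that
\[ |h(d,m)-F(d)|\le 1/m \]
for all $0<m\in M$ and all dyadic rationals $d\in I$ of $M$.
\end{defini}

\begin{rem}\label{uniform}
In this situation let $x$ be an interior point of $I$ and $a\in Q(M)$. Then $F(x)>a$ if and only if, for some $m$, we have $h(d,m)>a+2/m$ for all dyadic $d\in I$ with $|d-x|<1/m$. So $F$ maps definable families of interior points of $I$ to definable families of reals.
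\end{rem}

\noindent
{\bf Notations.} Let $N$ be a proper elementary end extension of $M\models PA$. For $a,b\in\Rh(N)$ we write $a\approx b$ if $|a-b|<1/m$ for all $0<m\in M$. If $0\le a\le 1$, the fractions $\lfloor ma\rfloor/m$ with $0<m\in M$ lie in $Q(M)$ and converge to a real of $M$, denoted $\st(a)$. A real of $M$ in $[0,1]$ is \emph{coded in $N$} if it equals $\st(a)$ for some $a\in Q(N)\cap[0,1]$. The extension $N$ is \emph{conservative} if $X\cap M$ is definable in $M$ whenever $X$ is definable in $N$.

\begin{rem}\label{further}
Let $N'$ be an elementary end extension of $N$, and fix $e\in N\setminus M$. For $a\in\Rh(N')$ in $[0,1]$ we have $a\approx\lfloor ea\rfloor/e\in Q(N)$, so $\st(a)$ is already coded in $N$. Similarly, the part below $e$ of a definable subset of $N'$ is $N$-finite. So if $N$ is conservative over $M$, then so is $N'$.
\end{rem}

We need two known results. The first is due to Gaifman \cite{Ga}; see also \cite[Chapters 2 and 3]{KS}.

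\begin{fact}\label{gaifman}
Each completion $\mathsf T$ of $PA$ has an unbounded definable type. That is, to each formula $\varphi(v,\bar u)$ one can assign a parameter-free formula $d\varphi(\bar u)$ so that the following holds. Every $M\models\mathsf T$ has a conservative elementary end extension $M(c)$, generated over $M$ by an element $c>M$, with
\[ M(c)\models\varphi(c,\bar a)\iff M\models d\varphi(\bar a)\qquad(\bar a\in M). \]
\end{fact}

In particular, if $H\prec M$, the submodel of $M(c)$ generated by $H$ and $c$ is $H(c)$.

\begin{fact}\label{HL}
Let $M\models PA$ and $k\in\N$. Let $U_1,\dots,U_k$ be definable rooted trees without leaves, finitely branching in the sense of $M$. Colour the tuples in $U_1\times\dots\times U_k$ of nodes of equal height definably with two colours. Then there are nodes $r_i\in U_i$ of a common height, and $M$-finite sets $X_i\subseteq U_i$ of nodes above $r_i$ of a common greater height, such that:
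\begin{enumerate}
\item every immediate successor of $r_i$ has an extension in $X_i$;
\item $X_1\times\dots\times X_k$ is monochromatic.
\end{enumerate}
\end{fact}

Here $r_i$ and $X_i$ are the first two levels of the strong subtrees given by the Halpern--L\"auchli theorem \cite{HL}. That theorem is provable in $ACA_0$ for each $k$ \cite{ACDMP}, and $M$ together with its definable sets is a model of $ACA_0$.

\section{End extensions generated by a tree}\label{tree}

\noindent
Let $M\models PA$ and let $M^*=M(c)$ be as in Fact \ref{gaifman}. By a string we mean a binary string in the sense of $M$ or $M^*$. We write $sw$ for concatenation, $|s|$ for length, and $0.s$ for the dyadic rational with digits $s$. If $P$ is a set of strings, $P[s]$ is the set of its members extending $s$. We call $P$ \emph{$\ell$-dense above $s$} if $P[sw]\ne\emptyset$ for all $w$ of length $\ell$.

\begin{defini}
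A \emph{condition} is a pair $(T,P)$ such that:
\begin{enumerate}
\item $T$ is a non-empty $M$-finite set of pairwise incomparable strings, called \emph{nodes};
\item $P$ is an $M^*$-finite set of strings of length $c$, each extending a node;
\item $P$ is $\ell$-dense above every node, for every $\ell\in M$.
\end{enumerate}
The \emph{box} of a tuple $\bar s$ of $k$ distinct nodes is $P[s_1]\times\dots\times P[s_k]$. A condition $(T',P')$ \emph{refines} $(T,P)$ if $P'\subseteq P$ and $T'$ consists of exactly one extension of each member of $T$.
\end{defini}

We identify the nodes of a refinement with the nodes they extend. Thus refining shrinks each box, and boxes are never empty. A function into $M^*$ is \emph{canonical} on a box if either it is constant there with a value in $M$, or all its values there lie above $M$. Its \emph{outcome} is that constant in the first case, and the symbol $\infty$ in the second.

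\begin{lemma}\label{canon}
Let $(T,P)$ be a condition, $b\in M$, and $\chi(p,y_1,\dots,y_k)$ a function definable in $M^*$, where $k\in\N$. There is a refinement in which $\chi(p,\cdot)$ is canonical on the box of $\bar s$, for all $p\le b$ and all $k$-tuples $\bar s$ of distinct nodes. The table of outcomes is $M$-finite.
\end{lemma}

\begin{proof}
\emph{Claim $1$}: If $\chi$ takes only the values $0$ and $1$, then for a single pair $(p,\bar s)$ some refinement makes $\chi(p,\cdot)$ constant on the box of $\bar s$.

\smallskip\noindent
We may assume $k\ge1$. Let $r_i\in M$ extend $s_i$. Call $\bar r$ \emph{$\ell$-good} if there are $M^*$-finite sets $X_i\subseteq P[r_i]$, $\ell$-dense above $r_i$, such that $\chi(p,\cdot)$ is constant on their product. By conservativity this relation between $\bar r$ and $\ell$ is definable in $M$. If some $\bar r$ is $\ell$-good for all $\ell\in M$, then by overspill it is $\ell$-good for some $\ell>M$. Replacing $s_i$ by $r_i$ and $P[s_i]$ by $X_i$ then gives the refinement.

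Suppose there is no such $\bar r$. By collection there is a definable sequence $0=n_0<n_1<\cdots$, indexed by $M$, such that no tuple $(s_1w_1,\dots,s_kw_k)$ with all $|w_i|=n_j$ is $(n_{j+1}-n_j)$-good. Let $U_i$ be the tree of strings $s_iw$ with $|w|$ among the $n_j$. Write $\pi(r)$ for the least element of $P[r]$, and colour $\bar r$ by $\chi(p,\pi(r_1),\dots,\pi(r_k))$. This colouring is definable in $M$. Fact \ref{HL} gives a tuple $\bar r$, say of height $j$, and sets $X_i$. The sets $\pi(X_i)$ show that $\bar r$ is $(n_{j+1}-n_j)$-good, a contradiction.

\medskip\noindent
\emph{Claim $2$}: Suppose that, for every condition and every single pair $(p,\bar s)$, some refinement makes $\chi(p,\cdot)$ canonical on the box of $\bar s$. Then the lemma holds for $\chi$.

\smallskip\noindent
List in $M$ the pairs $(p,\bar s)$ to be treated. Let $\Phi(i)$ say that there are $T'\in M$ as in the definition of refinement, and a table $e\in M$ of outcomes for the first $i$ pairs, with the following property. For every $\ell\in M$ there is an $M^*$-finite $P'\subseteq P$, $\ell$-dense above each member of $T'$, such that on each of the first $i$ boxes the function equals the entry of $e$ if this is finite, and exceeds $\ell$ otherwise.

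By conservativity $\Phi$ is definable in $M$. By overspill, $\Phi(i)$ holds exactly when some refinement treats the first $i$ pairs with an $M$-finite table. Outcomes persist under refinement, so the hypothesis gives $\Phi(i)\to\Phi(i+1)$. Induction in $M$ proves the claim.

\medskip\noindent
The lemma now holds for two-valued functions. It remains to verify the hypothesis of Claim 2 for an arbitrary $\chi$. Fix $(p,\bar s)$.

Suppose first that, for some $m\in M$, there is a refinement with $\chi(p,\cdot)\le m$ on the box of $\bar s$. As in Claim 2, the set of these $m$ is definable in $M$; take the least one. Refine further so that the truth value of $\chi(p,\cdot)=m$ is constant on the box. By minimality it is true.

Suppose there is no such $m$, and let $\ell\in M$. Replacing $T$ by the set of all $sw$ with $s\in T$ and $|w|=\ell$ gives a condition. Refine it to $(T',P')$ so that the truth value of $\chi(p,\cdot)\le\ell$ is constant on every box. It is false on the box of any $\bar r$ with $r_i$ extending $s_i$. Otherwise, keeping the $r_i$ and one node above each other member of $T$ would put us in the first case. Hence $P'$ is $\ell$-dense above each member of $T$, and $\chi(p,\cdot)>\ell$ on $P'[s_1]\times\dots\times P'[s_k]$. Overspill on $\ell$ gives a refinement with outcome $\infty$.
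\end{proof}

For the rest of this section suppose that $b_0<b_1<\cdots$ is an $\omega$-sequence of positive elements cofinal in $M$. Let $H_n\prec M$ be the Skolem hull of $b_0,\dots,b_n$. A \emph{term} is a parameter-free definable function $t(c,p,\bar y)$. We omit $c$ from the notation, and $p$ will range over $M$. A \emph{real term} is one whose values are rationals in $[0,1]$. Fix an enumeration of the terms in type $\omega$.

We define conditions $(T_n,P_n)$ with $T_n\in H_n$ and $P_n\in H_n(c)$. Let $T_0$ contain only the empty string, and let $P_0$ be the set of all strings of length $c$. For $n\ge1$ we start from $(T_{n-1},P_{n-1})$ and take three steps.
\begin{enumerate}
\item[(i)] Replace each node $s$ by all strings $sw$ with $|w|=b_n$.
\item[(ii)] Refine so that the first $n$ terms are canonical on all boxes, for all $p\le b_n$. Choose $m_n\ge b_n$ in $H_n$ above all the finite outcomes.
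\item[(iii)] Refine so that $\lfloor m_nt\rfloor$ is canonical on all boxes, for all $p\le b_n$ and all real terms $t$ among the first $n$ terms.
\end{enumerate}
Here we apply Lemma \ref{canon} to $H_n$ rather than to $M$, so that all tables belong to $H_n$. This is legitimate. Being a condition with given tables is a statement of the form ``for all $\ell\in H_n$, $H_n(c)\models\psi(c,\ell,\bar a)$'', with $\bar a\in H_n$. By Fact \ref{gaifman} it is equivalent to the same statement about $M$.

Let $t,t'$ be real terms and $b\in M$. For all sufficiently large $n$, the following hold in $(T_n,P_n)$ for all $p,p'\le b$.
\begin{enumerate}
\item[(A)] The function $\lfloor m_nt(p,\cdot)\rfloor$ has a constant value $g^t_n(p,\bar s)$ on the box of each $\bar s$. The table $g^t_n$ belongs to $H_n$.
\item[(B)] Let $\bar s$ and $\bar s'$ be tuples of distinct nodes, possibly overlapping. Evaluate $t(p,\cdot)$ on the coordinates $\bar s$, and $t'(p',\cdot)$ on the coordinates $\bar s'$, of the box of $\bar s\cup\bar s'$. If the two values differ by at most $1/m_n$ at one point of this box, then $t(p,\cdot)\approx t'(p',\cdot)$ at every point of it.
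\end{enumerate}
Property (A) is step (iii). For (B), consider the term $\lceil 1/|t-t'|\rceil$, with value $c$ when $t=t'$, and with the pair $\langle p,p'\rangle$ as parameter. There is one such term for each of the finitely many ways in which $\bar s$ and $\bar s'$ can overlap. By step (ii), if it takes a value $\ge m_n$ on a box, its outcome there is $\infty$.

\medskip

Let $\B$ be the set of \emph{branches}, that is, of sequences $\beta=(\beta_n)_{n\in\N}$ with $\beta_n\in T_n$ and $\beta_{n+1}$ extending $\beta_n$. We give $\B$ the product of the discrete topologies. Each branch determines a real $x_\beta=\lim_n 0.\beta_n$ of $M$, which depends continuously on $\beta$.

Take a variable $y_\beta$ for each branch. For a tuple $\bar\gamma$ of distinct branches, write $\bar\gamma_n$ for the tuple of their nodes in $T_n$, and $y_{\bar\gamma}$ for the tuple of their variables. For large $n$ the boxes of $\bar\gamma_n$ are defined, and they form a decreasing sequence of non-empty sets. By (ii), each formula over $M^*$ in the variables $y_{\bar\gamma}$ has a constant truth value on one of these boxes. The formulas that are eventually true therefore form a complete type over $M^*$ in all the variables $y_\beta$.

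Realize this type, keeping the names $y_\beta$. For $\F\subseteq\B$ let $N_\F$ be the Skolem hull of $M^*\cup\{y_\beta:\beta\in\F\}$. Each element of $N_\F$ has the form $t(p,y_{\bar\gamma})$, so by (ii) it lies in $M$ or above $M$. Thus:
\begin{enumerate}
\item[(C)] $N_\F$ is a proper elementary end extension of $M$. It codes $x_\beta=\st(0.y_\beta)$ for each $\beta\in\F$.
\item[(D)] For each real term $t$ and each $p\in M$, the real $\st t(p,y_{\bar\gamma})$ is within $1/m_n$ of $g^t_n(p,\bar\gamma_n)/m_n$ for all large $n$ at which the nodes $\bar\gamma_n$ are distinct. In particular it is a continuous function of the tuple $\bar\gamma$ of distinct branches.
\end{enumerate}

If $H\prec M$ contains all $b_n$, let $\B_H$ be the set of branches all of whose nodes lie in $H$.

\begin{lemma}\label{support}
Let $z$ be a real coded in $N_\B$.
\begin{enumerate}
\item There is a finite set $u(z)\subseteq\B$ such that $z$ is coded in $N_\F$ if and only if $u(z)\subseteq\F$.
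\item Suppose that $H\prec M$ contains all $b_n$ and $z\in\Rh(H)$. Then $u(z)\subseteq\B_H$. Moreover $z=\st t(p,y_{\bar\gamma})$ for a real term $t$, some $p\in H$, and an enumeration $\bar\gamma$ of $u(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=\st t(p,y_{\bar\gamma})$ with the tuple $\bar\gamma$ as short as possible. We use the following observation. Suppose the conclusion of (B) holds for $\bar s=\bar\gamma_n$ and some $t',p',\bar s'$. Then every node of $\bar\gamma_n$ occurs in $\bar s'$. Indeed, substitute fixed elements of $P_n\subseteq M^*$ for the coordinates in $\bar s'\setminus\bar s$. We obtain a representation of $z$ using only those branches of $\bar\gamma$ whose nodes occur in $\bar s'$, and $\bar\gamma$ cannot be shortened.

(1) Suppose also that $z=\st t'(p',y_{\bar\gamma'})$. For large $n$, distinct branches in $\bar\gamma\cup\bar\gamma'$ have distinct nodes in $T_n$. The formula $|t-t'|\le1/m_n$ belongs to our type, so it holds at some point of the box of $\bar\gamma_n\cup\bar\gamma'_n$. By (B) and the observation, every branch of $\bar\gamma$ occurs in $\bar\gamma'$. So we may take for $u(z)$ the set of entries of $\bar\gamma$.

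(2) Choose $b\in H$ with $p\le b$, and let $n$ be large. The integer $j=g^t_n(p,\bar\gamma_n)$ is within $1$ of $m_nz$. Since $m_n\in H$ and $z\in\Rh(H)$, it follows that $j\in H$. As $H\prec M$, there are $p'\le b$ and a tuple $\bar s'$ of distinct nodes, both in $H$, with $g^t_n(p',\bar s')=j$.

Then $t(p,\cdot)$ and $t(p',\cdot)$ differ by less than $1/m_n$ on the box of $\bar\gamma_n\cup\bar s'$. By (B) and the observation, $\bar s'$ is a permutation of $\bar\gamma_n$. So $\bar\gamma_n$ lies in $H$ for all large $n$, and hence for all $n$. Finally, (B) gives $z=\st t(p',y_{\bar\gamma'})$ for the corresponding permutation $\bar\gamma'$ of $\bar\gamma$.
\end{proof}

\section{Continuous functions on the completion}\label{cont}

\noindent
We now choose $\F$ so that a continuous function can preserve the coded reals only if it is well approximated by $M$-finite functions.

\begin{prop}\label{key}
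Let $M\models PA$ have cardinality at most $\cont$, and let $b_0<b_1<\cdots$ be an $\omega$-sequence of positive elements cofinal in $M$. Then $M$ has a proper elementary end extension $N$ of cardinality at most $\cont$ with the following property.

Let $H\prec M$ be countable and contain all $b_n$. Let $F$ be a continuous function from the unit interval of $\Rh(H)$ to itself, such that $F(x)$ is coded in $N$ whenever $x$ is. Then:
\begin{enumerate}
\item[($*$)] There is $a\in H$ such that, for all large $n$, there are a string $s$ in the Skolem hull of $a,b_0,\dots,b_n$ and a function $g\in H$ as follows. For every string $w\in H$ of length $b_{n+1}$ there is $x\in\Rh(H)\cap[0,1]$ with
\[ |x-0.sw|\le 1/b_{n+1}\quad\text{and}\quad|F(x)-g(w)|\le 1/b_{n+1}. \]
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of Section \ref{tree}. Consider pairs $(H,F)$ where $H\prec M$ is countable and contains all $b_n$, and $F$ is a continuous self-map of the unit interval of $\Rh(H)$. Call such a pair \emph{bad} if it fails $(*)$. There are at most $\cont$ bad pairs, because $F$ is determined by its values on $Q(H)$.

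\medskip\noindent
\emph{Claim}: Let $(H,F)$ be bad, and let $\F,\G\subseteq\B$ have cardinality less than $\cont$. Then there is $\beta\in\B_H\setminus\G$ such that $F(x_\beta)$ is not coded in $N_{\F\cup\{\beta\}}$.

\smallskip\noindent
Suppose not. The space $\B_H$ is a non-empty Polish space without isolated points, and $z_\beta=F(x_\beta)\in\Rh(H)$ is a continuous function of $\beta\in\B_H$. We shall use the fact that an analytic set of cardinality less than $\cont$ is countable \cite{Ke}.

Fix $k\in\N$, and consider the pairs $(\beta,\bar\gamma)\in\B_H\times\B_H^k$ such that $\bar\gamma$ has distinct entries and $u(z_\beta)$ is defined and contained in $\bar\gamma$. By Lemma \ref{support}, these are the pairs satisfying $z_\beta=\st t(p,y_{\bar\gamma})$ for one of countably many choices of $t$ and $p\in H$. By (D), they form a Borel set. So the relation ``$\bar\gamma$ enumerates $u(z_\beta)$'' is Borel too, and the set
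\[ Y=\bigcup\{u(z_\beta)\setminus\{\beta\}:\ \beta\in\B_H,\ z_\beta\text{ coded in }N_\B\}\subseteq\B_H \]
is analytic. By our assumption, the branches $\beta\notin\G$ contribute only elements of $\F$ to $Y$. Each $\beta\in\G$ contributes finitely many elements. So $|Y|<\cont$, and $Y$ is countable.

For a real term $t$, an element $p\in H$ and a tuple $\bar\gamma$ of distinct elements of $Y$, put
\[ X_{t,p,\bar\gamma}=\{\beta\in\B_H\setminus\bar\gamma:\ z_\beta=\st t(p,y_{\bar\gamma},y_\beta)\}. \]
There are countably many such sets, and each is closed in the open set $\B_H\setminus\bar\gamma$. By Lemma \ref{support} their union contains $\B_H\setminus(\G\cup Y)$. Its complement is thus a Borel set of cardinality less than $\cont$, hence countable. By the Baire category theorem, some $X_{t,p,\bar\gamma}$ contains all branches of $\B_H$ through some node $a\in T_{n_0}\cap H$. We may assume that $a$ and the nodes $\bar\gamma_{n_0}$ are all distinct.

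Let $n\ge n_0$ be large, and let $s$ be the least member of $T_n$ extending $a$. Since $T_n\in H_n$, the string $s$ lies in the Skolem hull of $a,b_0,\dots,b_n$. For $|w|=b_{n+1}$ let $s_w$ be the unique member of $T_{n+1}$ extending $sw$, and put
\[ g(w)=g^t_{n+1}(p,\bar\gamma_{n+1},s_w)/m_{n+1}. \]
Then $g\in H$. Given $w\in H$, choose $\beta\in\B_H$ through $s_w$. We have $|x_\beta-0.sw|\le2^{-b_{n+1}}$, and $|z_\beta-g(w)|\le1/m_{n+1}\le1/b_{n+1}$ by (A). So $(*)$ holds. This contradiction proves the claim.

\medskip\noindent
Now list the bad pairs in order type at most $\cont$. We build disjoint sets $\F,\G\subseteq\B$ by recursion, adding at most one element to each at every step. At the step for $(H,F)$, take $\beta$ as in the claim and add it to $\F$. If $F(x_\beta)$ is coded in $N_\B$, then $u(F(x_\beta))$ has an element outside the current $\F$; add one such element to $\G$.

Let $N=N_\F$ for the final set $\F$. For each bad pair and its branch $\beta$, the real $x_\beta$ is coded in $N$ by (C), while $F(x_\beta)$ is not, by Lemma \ref{support}(1).
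\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $M_0$ be the given model. Fix a set $S\subseteq\omega_1$ of limit ordinals which is stationary and co-stationary. We build a continuous chain $(M_\alpha)_{\alpha<\omega_1}$ of proper elementary end extensions, each of cardinality at most $\cont$, and we pick $a_\alpha\in M_{\alpha+1}\setminus M_\alpha$ as we go.

If $\alpha\notin S$, let $M_{\alpha+1}$ be a conservative extension of $M_\alpha$. If $\delta\in S$, choose ordinals $\eta_0<\eta_1<\cdots$ cofinal in $\delta$, and obtain $M_{\delta+1}$ from Proposition \ref{key} with $b_n=a_{\eta_n}$. Let $M$ be the union of the chain. It has cofinality $\omega_1$ and cardinality at most $\cont$.

Let $F$ be a uniformly continuous self-map of the unit interval of $\Rh(M)$. Put $f(q,m)=\lfloor mF(q)\rfloor/m$ for $q\in Q(M)\cap[0,1]$ and $0<m\in M$. Choose $\mu:M\to M$ with $\mu(m)\ge m$ such that
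\[ |x-x'|\le1/\mu(m)\ \Longrightarrow\ |F(x)-F(x')|\le1/m. \]
Take a continuous increasing chain $(H^\alpha)_{\alpha<\omega_1}$ of countable elementary substructures of $(M,f,\mu)$ with $a_\alpha\in H^{\alpha+1}$. There is a closed unbounded set $C$ of limit ordinals $\alpha$ for which $H^\alpha$ is a cofinal subset of $M_\alpha$. Choose $\delta\in S$ which is a limit of points of $C\setminus S$, and put $H=H^\delta$. Then $H\prec M_\delta$, and $H$ contains the elements $b_n$ used at stage $\delta$.

\medskip\noindent
\emph{Claim $1$}: There are $\alpha\in C\setminus S$, a string $s\in H^\alpha$, a length $e\in M\setminus M_\alpha$ and a function $g\in M$ such that $|F(0.sw)-g(w)|<1/m$ for all strings $w\in M$ of length $e$ and all $0<m\in M_\alpha$.

\smallskip\noindent
The restrictions of $f$ and $\mu$ to $H$ determine a continuous self-map $F_H$ of the unit interval of $\Rh(H)$. It has modulus $\mu$, and $|F_H(q)-f(q,m)|\le1/m$ for $q,m$ in $H$.

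Suppose $x\in\Rh(H)$ is coded in $M_{\delta+1}$, say $x=\st(q)$, where $\st$ is taken over $M_\delta$. For $0<m\in H$ pick $q'\in Q(H)\cap[0,1]$ with $|q-q'|<1/\mu(m)$. Both $F(q)$ and $F_H(x)$ are within $2/m$ of $f(q',m)$. Hence $F_H(x)=\st F(q)$, which is coded in $M_{\delta+1}$ by Remark \ref{further}. So $(H,F_H)$ satisfies $(*)$, with some $a\in H$.

Choose $\alpha\in C\setminus S$ below $\delta$ with $a\in H^\alpha$, and let $n$ be the largest index with $\eta_n<\alpha$. By taking $\alpha$ large we ensure that $(*)$ applies to $n$. We obtain $s\in H^\alpha$ and $g\in H$. Put $e=b_{n+1}$, so that $e>M_\alpha$.

Let $0<m\in H^\alpha$. Then $m\le\mu(m)<e$, so $(*)$ gives $|f(0.sw,m)-g(w)|\le3/m$ for all $w\in H$ of length $e$. By elementarity the same holds for all $w\in M$ of length $e$. Hence $|F(0.sw)-g(w)|\le4/m$. Since $H^\alpha$ is cofinal in $M_\alpha$, the claim follows.

\medskip\noindent
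\emph{Claim $2$}: $F$ is definable on $I=[0.s,\,0.s+2^{-|s|})$.

\smallskip\noindent
Each dyadic rational $d\in I$ of $M_\alpha$ can be written as $0.sw_d$ with $|w_d|=e$. By Remark \ref{further}, $M$ is conservative over $M_\alpha$. So the function $(d,m)\mapsto\lfloor mg(w_d)\rfloor/m$ is definable in $M_\alpha$. It therefore agrees on $M_\alpha$ with a member $h_{p_0}$ of a parameter-free definable family $(h_p)$ of total rational-valued functions, where $p_0\in M_\alpha$. Choose $b\in H^\alpha$ with $p_0\le b$.

Call $p$ \emph{correct up to $\ell$} if $|h_p(d,m)-f(d,m)|\le3/m$ whenever $m>0$ and the dyadic rational $d\in I$ have codes at most $\ell$. By Claim 1, $p_0$ is correct up to every $\ell\in M_\alpha$. So the statement ``for every $\ell$, some $p\le b$ is correct up to $\ell$'' holds in $(H^\alpha,f)$, and hence in $(M,f)$.

By collection in $M$ there is $\ell_0$ with the following property for all $p,p'\le b$: if $|h_p(d,m)-h_{p'}(d,m)|\le6/m$ for all such arguments with codes at most $\ell_0$, then this holds for all such arguments. Fix $p\le b$ correct up to $\ell_0$. Given $d$ and $m$, take $p'\le b$ correct up to the maximum of $\ell_0$ and their codes. Then
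\[ |h_p(d,m)-F(d)|\le 6/m+3/m+1/m. \]
So $h(d,m)=h_p(d,10m)$ is as required in Definition \ref{defint}.
\end{proof}

\section{Exponentials and integer parts}\label{appl}

\noindent
In this section $M$ is a model as in Theorem \ref{main}(1). Applying that property to constant functions shows that every real of $M$ is definable.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose that $E$ is an exponential on $R(M)$. Since $E(x+y)-E(x)=E(x)(E(y)-1)$, the function $1/E$ is uniformly continuous on the unit interval of $R(M)$. It extends to a uniformly continuous self-map $F$ of the unit interval of $\Rh(M)$. Let $F$ be definable on $I$, and let $x_0\in Q(M)$ be an interior point of $I$.

Take $q\in M$ divisible by $4$, and put $\rho=(q+2)/(q+1)$ and $u=E^{-1}(\rho)>0$. We choose $q$ so large that $x_0+u$ is an interior point of $I$. Let $n\in M$ be nonstandard, and for $j\le n$ put
\[ e_j=E(ju/n)=F(x_0)/F(x_0+ju/n). \]
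By Remark \ref{uniform} this is a definable sequence of reals. It satisfies $e_0=1$, $e_{j+1}=e_je_1$ and $e_n=\rho$. By induction in $M$, the real $e_1$ is a root of the $M$-finite polynomial
\[ (q+1)X^n-(q+2). \]
Eisenstein's criterion at the prime $2$, applied in $M$, shows that this polynomial is irreducible over $Q(M)$. So, by the Euclidean algorithm in $M$, the real $e_1$ is not a root of any non-zero polynomial of smaller degree. But $e_1\in R(M)$ is a root of a polynomial of standard degree, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $Z$ be an integer part of $\Rh(M)$ satisfying $I\Delta_0+EXP$. Its fraction field is dense in $\Rh(M)$. For $0\le n\in Z$ and a fraction $x\in[0,1]$ of $Z$, put
\[ F_n(x)=\sum_{i\le n}8^{-i}\sum_{j\le2^i}|x-j2^{-i}|, \]
where powers and sums are computed in $Z$. For $n<n'$ the difference $F_{n'}-F_n$ is convex, bounded by $4^{-n}$, and $4^{-n}$-Lipschitz. So the $F_n$ extend continuously to the unit interval of $\Rh(M)$, and converge there uniformly to a $3$-Lipschitz function $F$ with values in $[0,3]$. By (1), applied to $F/3$, the function $F$ is definable in $M$ on some interval $I$.

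For $0<x<1$ and small $h>0$ put
\[ \Delta_hF(x)=\frac{F(x+h)+F(x-h)-2F(x)}{h}. \]
The function $F_n$ is linear between consecutive points of $2^{-n}Z$, and for all sufficiently small $h$ we have
\[ \Delta_hF_n(x)=2\sum\{8^{-i}:\ i\le n,\ 2^ix\in Z\}. \]
Moreover $0\le\Delta_h(F-F_n)(x)\le2\cdot4^{-n}$.

Let $\varepsilon=2^{-n}$. If $x\in\varepsilon Z$, then $\Delta_hF(x)\ge2\varepsilon^3$ for all small $h$. If $x\notin\varepsilon Z$, then for each $n'>n$ we have $\Delta_hF(x)\le\frac27\varepsilon^3+2\cdot4^{-n'}$ for all small $h$. Therefore
\begin{equation}\label{jump}
x\in\varepsilon Z\iff\Delta_hF(x)>\varepsilon^3\ \text{ for all sufficiently small }0<h\in Q(M).
\end{equation}

Let $b\in M$. Choose $n$ so large that there is $x_0\in\varepsilon Z$ with $x_0$ and $x_0+b\varepsilon$ both interior to $I$. For $m\in M$ with $m\le b$, we have $m\in Z$ if and only if $x_0+m\varepsilon\in\varepsilon Z$. The reals $x_0$ and $\varepsilon$ are definable in $M$. So \eqref{jump} and Remark \ref{uniform} show that $\{m\in M:m\le b,\ m\in Z\}$ is definable in $M$. This set contains $0$ and is closed under successor below $b$, so it contains $b$.

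Thus $Z(M)\subseteq Z$. Since both rings are integer parts of $\Rh(M)$, they are equal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nochar}]
Apply Theorem \ref{main} to the standard model, so that $M$ satisfies true arithmetic. By \cite{CK}, $Z(M)$ is an integer part of some model $L$ of the theory of $(\mathbb R,\exp)$. As an ordered field, $L$ lies between $R(M)$ and $\Rh(M)$. By Wilkie's theorem \cite{Wi}, $L$ is o-minimal. So definable closure in $L$ satisfies exchange, and the definably closed sets are elementary substructures.

Let $\kappa=|L|$, an uncountable cardinal. Choose $m\in M\setminus\dcl(\emptyset)$, and list the non-empty open intervals of $L$ as $(I_\xi)_{\xi<\kappa}$. Each has cardinality $\kappa$, so we can pick
\[ d_\xi\in I_\xi\setminus\dcl(\{m\}\cup\{d_\eta:\eta<\xi\}). \]
Put $K=\dcl\{d_\xi:\xi<\kappa\}$. Then $K$ is a dense elementary substructure of $L$, and $m\notin K$ by exchange. An integer part of $K$ is an integer part of $\Rh(M)$. If it satisfied $I\Delta_0+EXP$, it would equal $Z(M)$ by Theorem \ref{main}(3), and so contain $m$. Hence $K$ has no such integer part.

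Finally, let $X\subseteq K$ be countable and $a\in L\setminus\dcl(X)$. Since $L$ has cofinality $\omega_1$, some interval around $a$ misses the countable set $\dcl(X)$. This interval meets $K$, and by o-minimality all its points have the type of $a$ over $X$.
\end{proof}

\begin{rem}
The same proof, with algebraic independence in place of $\dcl$, applies to any completion of $PA$. It gives a dense real closed subfield of $R(M)$ which is not $IPA$.
\end{rem}

\section{Models of countable cofinality}\label{pos}

\noindent
In countable cofinality, both groups of $R(M)$ can be split along a chain of convex subgroups. The argument adapts Kulikov's criterion for direct sums of cyclic groups \cite[\S17]{Fu}.

\begin{proof}[Proof of Theorem \ref{ctble}]
Let $2^x$ be the exponential of $\Rh(M)$ recalled in Section \ref{prelim}, and let $\log$ be its inverse. Then
\[ A=R(M)\quad\text{and}\quad B=\log\big(R(M)^{>0}\big) \]
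are dense $\Q$-subspaces of $\Rh(M)$, and both contain $Z(M)$. It suffices to find an isomorphism of ordered groups $\sigma:A\to B$ which fixes $Z(M)$ pointwise. The required exponential is then $x\mapsto2^{\sigma(x)}$.

Let $b_0<b_1<\cdots$ be nonstandard and cofinal in $M$. Let $A_n$ be the relative algebraic closure in $R(M)$ of the fraction field of the ring
\[ \{z\in Z(M):\ |z|<b_n^k\text{ for some }k\in\N\}, \]
and put $B_n=\log(A_n^{>0})$. These are increasing sequences of $\Q$-subspaces, with unions $A$ and $B$.

A non-zero $x\in A_n$ is a root of a polynomial over this ring with non-zero constant term. So $|x|>b_n^{-k}$ for some $k\in\N$, and therefore $|x|>2^{-b_n}$. Thus $A_n$ is discrete, and so is $B_n$, because $\log$ is a homeomorphism. We can therefore choose non-zero convex subgroups $I_0\supseteq I_1\supseteq\cdots$ of $\Rh(M)$ such that $I_0$ is the group of infinitesimals and
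\[ A_n\cap I_{n+1}=B_n\cap I_{n+1}=\{0\}\qquad(n\in\N). \]

Fix $n$. By recursion on $m$, choose an increasing sequence of subspaces $C_{n,m}$ with
\[ A_m\cap I_n=C_{n,m}\oplus(A_m\cap I_{n+1}). \]
This is possible, since $C_{n,m}$ meets $I_{n+1}$ trivially and so extends to a complement at the next stage. Put $C_n=\bigcup_mC_{n,m}$. Then $A\cap I_n=C_n\oplus(A\cap I_{n+1})$. As $A$ is dense, the quotient map is an isomorphism of ordered groups $C_n\to I_n/I_{n+1}$.

Since $A_m\cap I_{m+1}=\{0\}$, we have $A_m\cap I_0=C_{0,m}\oplus\dots\oplus C_{m,m}$. Hence $A\cap I_0$ is the direct sum of the $C_n$, and its order is lexicographic. The same argument applies to $B$. So
\[ A\cap I_0\ \cong\ \bigoplus_{n\in\N}I_n/I_{n+1}\ \cong\ B\cap I_0 \]
as ordered groups.

Finally, the $\Q$-span of $Z(M)$ meets $I_0$ trivially. Extend it to a complement $A'$ of $A\cap I_0$ in $A$, and to a complement $B'$ of $B\cap I_0$ in $B$. By density, both map isomorphically onto $\Rh(M)/I_0$. The resulting isomorphism $A'\to B'$ preserves order and fixes $Z(M)$ pointwise. Its sum with the isomorphism $A\cap I_0\to B\cap I_0$ is the required $\sigma$.
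\end{proof}

\begin{rem}
Every model of $PA$ has a proper elementary end extension of countable cofinality. Theorems \ref{main} and \ref{ctble} thus show that each model of cardinality at most $\cont$ has two elementary end extensions, of which one has an exponential real closure and the other does not.
\end{rem}

\end{document}
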